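\documentclass[12pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\DeclareMathOperator{\fit}{Fit}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\pow}{Pow}
\DeclareMathOperator{\epow}{EPow}
\DeclareMathOperator{\soc}{Soc}
\DeclareMathOperator{\psl}{PSL}
\DeclareMathOperator{\pgl}{PGL}
\DeclareMathOperator{\gl}{GL}
\DeclareMathOperator{\sz}{Sz}
\DeclareMathOperator{\spl}{SL}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\title{Classification of non-solvable groups whose enhanced power graph is chordal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brachter and Kaja classified the finite non-solvable groups whose power graph is a cograph. The hypothesis can be weakened by asking only for a chordal power graph, and further by asking only for a chordal enhanced power graph. For these two conditions the simple groups are known, by work of Brachter and Kaja and of Manna.

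We classify all finite non-solvable groups satisfying the weakest condition. They fall into five families, described by the Fitting subgroup, the quotient by it, and the action of one on the other. No condition on the factorization of $q\pm1$ is imposed on the groups $\psl_2(q)$ that occur. We then determine which members of the five families have a chordal power graph. The families also contain every non-solvable group whose power graph has no induced path on seven vertices.
\end{abstract}

\section{Introduction}

Much of the structure of a finite group $G$ is visible in graphs that record how its cyclic subgroups fit together. In the \emph{power graph} $\pow(G)$, two elements are adjacent when one is a power of the other. In the \emph{enhanced power graph} $\epow(G)$ of \cite{aacns}, they are adjacent when they generate a cyclic subgroup. In his survey \cite{cameron}, Cameron asks for which groups these graphs are \emph{cographs} (no induced path on four vertices) or \emph{chordal} (no induced cycle on four or more vertices).

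Cameron, Manna and Mehatari \cite{cmm} determined the simple groups whose power graph is a cograph, up to arithmetic conditions on $q$ for $\psl_2(q)$ and $\sz(q)$. Brachter and Kaja \cite[Theorem 1.1]{bk1} extended this to all non-solvable groups. Besides simple groups, they found four almost simple groups and certain extensions of elementary abelian $2$-groups by $\psl_2(2^n)$ or $\sz(q)$.

Recent work shows that their hypothesis is the strongest of the four. By \cite{bfp}, \cite[Section 7]{kourovka} and \cite{manna}, we have
\[
\begin{array}{ccc}
\pow(G)\text{ is a cograph}&\Longrightarrow&\pow(G)\text{ is chordal}\\
\Downarrow&&\Downarrow\\
\epow(G)\text{ is a cograph}&\Longrightarrow&\epow(G)\text{ is chordal.}
\end{array}
\]
The simple groups with chordal power graph were found by Brachter and Kaja \cite{bk2}, who also studied direct products and possible socles as a step towards the general case. Bubboloni, Fumagalli and Praeger \cite{bfp} found the simple groups whose enhanced power graph is a cograph, and Manna \cite{manna} those for which it is chordal. Nilpotent groups are treated in \cite{mzls}. For a different forbidden subgraph, the claw, Bera and Lucchini \cite{bl} have a classification of non-solvable groups.

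Here we treat all non-solvable groups under the weakest of the four hypotheses. Throughout the paper we write
\[
F:=\fit(G)=P\times K,\qquad H:=G/F,
\]
where $K$ is the product of the cyclic Sylow subgroups of $F$ and $P$ is the product of the non-cyclic ones. Bars denote images in $H$. For an odd square prime power $q$, let $M(q)$ be the sharply $3$-transitive extension of $\psl_2(q)$ other than $\pgl_2(q)$, so that $M(9)=M_{10}$. By $\psl_3(4).2_1$ we mean the extension by a graph-field automorphism. The following condition is empty unless $|K|$ and $|H|$ share an odd prime divisor.
\begin{itemize}
\item[$(*)$] If an odd prime $r$ divides both $|K|$ and $|H|$, and a Sylow $r$-subgroup $R$ of $G$ is not cyclic, then the $r'$-elements of $C_G(R)$ form a cyclic group.
\end{itemize}

\begin{thm}[Non-solvable groups with chordal enhanced power graph]\label{main1}
Let $G$ be a finite non-solvable group. Then $\epow(G)$ is chordal if and only if $G$ satisfies $(*)$ and one of the following holds:
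\begin{enumerate}
\item $P=1$, and $H$ is one of $\psl_2(q)$, $\pgl_2(q)$, $M(q)$, $\sz(q)$ or $\psl_3(4)$.
\item $P=1$, and either $H\cong A_7$ and $3\nmid|K|$, or $H\cong\psl_3(4).2_1$ and $\gen{t}K$ is cyclic whenever $\bar t$ is an involution outside $\soc(H)$.
\item $P$ is a non-trivial $2$-group, $H$ is one of $\psl_2(2^n)$, $\sz(q)$ or $S_5$, and $C_G(y)$ has a cyclic normal Sylow $2$-subgroup for every $y\in G\setminus K$ of odd order.
\item $P$ is a powerful $p$-group with $|P:\Phi(P)|=p^3$, and $H$ acts faithfully on $P/\Phi(P)$ as an irreducible subgroup of $\spl_3(p)$ isomorphic to $A_5$, $\psl_2(7)$, $\psl_2(p)$ or $\pgl_2(p)$.
\item $P$ is a non-trivial $p$-group with $p\nmid|H|$, and $G=PN$ for the centralizer $N$ of an involution $z$, where
\begin{enumerate}
\item $N$ itself satisfies $(*)$ and Part 1, and $z\in N^\infty\cong\spl_2(5)$;
\item $C_P(y)\leq C_P(z)$ for all $p'$-elements $y\in N\setminus K$, with one exception: if $H\cong\spl_2(5)\circ C_{2^k}$ with $k\geq2$ and $\bar y$ is a non-central involution, then $C_P(y)$ is only required to be cyclic.
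\end{enumerate}
\end{enumerate}
In Part 3, each chief factor of $G$ inside $P$ is a direct sum of trivial or of natural modules for $\soc(H)$, where $A_5$ is regarded as $\psl_2(4)$.
\end{thm}

Most of these groups have no counterpart in \cite{bk1}. Part 1 contains all central extensions of cyclic groups by $\psl_3(4)$, and Part 3 contains $\mathbb{F}_4^2\rtimes\Sigma\mathrm{L}_2(4)$. Part 4 contains $\psl_2(\mathbb{Z}/p^k\mathbb{Z})$ for all $p\geq5$ and $k\geq2$, so the derived length of $F$ is unbounded. Part 5 contains $p^{1+2}\rtimes\spl_2(5)$ for $p\equiv\pm1\pmod5$. In Parts 3 and 5 we describe $P$ by its fixed point subgroups and do not list it up to isomorphism, as is also the case for the solvable groups in \cite[Theorem 1.2]{bk1}.

Theorem \ref{main1} applies whenever $\pow(G)$ has no induced path on seven vertices (Lemma \ref{transfer}), where \cite{bk1} forbids paths on four. It also lets us replace cographs by chordal graphs in the problem for $\pow(G)$. Call a positive integer \emph{admissible} if it has the form $r^a$ or $r^as$ with primes $r$ and $s$.

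\begin{thm}[Non-solvable groups with chordal power graph]\label{main2}
Let $G$ be a finite non-solvable group. Then $\pow(G)$ is chordal if and only if $G$ is one of the groups in Theorem \ref{main1} and
\begin{itemize}
\item[$(\dagger)$] all element orders of $G$ are admissible, and each element whose order is a product of two distinct primes lies in only one maximal cyclic subgroup.
\end{itemize}
If such a group has $K\neq1$, then $P=1$ and $|K|$ is a prime power. Among the groups with $K=1$, exactly the following occur:
\begin{enumerate}
\item $A_7$, $M_{10}$, $\psl_3(4)$, $\psl_3(4).2_1$, and those groups $\psl_2(q)$, $\pgl_2(q)$ and $\sz(q)$ whose element orders are admissible.
\item The groups in Part 3 whose element orders are admissible.
\item The groups in Part 4 with $p=2$, those with $H\cong A_5$, and those with $|P|=p^3$ and $H\cong\psl_2(7)$ or $\psl_2(17)$.
\item The groups in Part 5 for which $\fit(N)$ is a $2$-group.
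\end{enumerate}
\end{thm}

As in \cite{bk1,bk2,cmm}, we leave open which values of $q$ give admissible element orders. This question does not arise in Theorem \ref{main1}.

\paragraph{Techniques} Following \cite{bk1}, we translate the graph property into restrictions on centralizers. We start from an observation of Manna \cite{manna} on commuting elements of coprime order, and we use her list of simple groups, which depends on the classification of finite simple groups. The main new step combines that observation with Thompson's $A\times B$ lemma: if $P$ is a non-trivial $p$-group, then every $p'$-element outside $K$ has a cyclic group of fixed points on $P$. This turns $H$ into a linear group whose non-trivial $p'$-elements fix at most a line, and classical results then identify $H$.

\paragraph{Outline of the paper} Section \ref{s:prelim} lists the results we quote. Section \ref{s:graphs} reduces chordality to elements of prime power order, and Section \ref{s:cent} derives the restrictions on centralizers. The five families are obtained in Section \ref{s:nonsolv}, and their power graphs are examined in Section \ref{s:power}. In Section \ref{s:proofs} we assemble the main theorems and recover the list of \cite{bk1}.

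\section{Preliminaries}\label{s:prelim}

\paragraph{Notation} All groups are finite. An element is \emph{primary} if its order is a prime power greater than $1$. We write $G^\infty$ for the last term of the derived series, $O(G)$ for the largest normal subgroup of odd order, and $K_r$ for the Sylow $r$-subgroup of $K$. Since $\aut(K)$ is abelian, every element whose image lies in $H'$ centralizes $K$. We often use that a group has at most one cyclic subgroup of each $r$-power order if and only if it has a cyclic normal Sylow $r$-subgroup.

\paragraph{Coprime action} The following facts are standard, see \cite[Chapters 5 and 6]{gorenstein}. Let $A$ act on a solvable group $X$ of coprime order. Then $X=[X,A]C_X(A)$, and $C_X(A)$ maps onto the fixed points in every $A$-invariant quotient. The action is trivial if it is trivial on $X/\Phi(X)$, or on $\fit(X)$, or on a normal subgroup and the quotient by it, or on $\Omega_1(X)$ when $X$ is an abelian $p$-group. If $X$ is a $p$-group and $A$ is abelian but not cyclic, then $X$ is the product, in a suitable order, of the groups $C_X(a)$ with $1\neq a\in A$.

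\begin{thm}[Thompson, see {\cite[Theorem 5.3.4]{gorenstein}}]\label{axb}
Let $A\times B$ act on a $p$-group $X$, where $A$ is a $p'$-group and $B$ is a $p$-group. If $A$ centralizes $C_X(B)$, then $A$ centralizes $X$.
\end{thm}

\paragraph{Powerful $p$-groups} A $p$-group $X$ is \emph{powerful} if $X/X^p$ is abelian and $p$ is odd, or if $X/X^4$ is abelian and $p=2$. Put $X_1=X$ and $X_{i+1}=\Phi(X_i)$. If $X$ is powerful, then $x\mapsto x^p$ induces a homomorphism from $X_i/X_{i+1}$ onto $X_{i+1}/X_{i+2}$ \cite[Lemma 2.4]{ddms}.

\paragraph{Group structure} We need four classification results.

\begin{thm}\label{quoted}
\begin{enumerate}
\item \textup{(Brauer--Suzuki \cite{bs})} If $X$ has generalized quaternion Sylow $2$-subgroups, then each involution of $X$ is central modulo $O(X)$.
\item \textup{(Zassenhaus, see \cite{passman})} A perfect Frobenius complement is isomorphic to $\spl_2(5)$.
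\item \textup{(Mitchell, see \cite{bloom})} For an odd prime $p$, a perfect irreducible subgroup of $\spl_3(p)$ is isomorphic to $\spl_3(p)$, $\psl_2(p)$, $A_5$, $\psl_2(7)$ or $3.A_6$.
\item \textup{(Aschbacher, a special case of \cite{thin})} A non-abelian simple group whose Sylow subgroups of odd order are all cyclic is $\psl_2(2^n)$, $\sz(q)$, $J_1$, or $\psl_2(\ell)$ with $\ell$ prime.
\end{enumerate}
\end{thm}

\paragraph{Extensions of $\psl_2(q)$, $\sz(q)$ and $\psl_3(4)$} We refer to \cite{atlas,wilson}. Every outer automorphism of $\psl_2(2^n)$ or $\sz(q)$ is a field automorphism. For odd $q$, the outer automorphism group of $\psl_2(q)$ is the direct product of the group of field automorphisms and a group of order $2$. So an almost simple group with socle $\psl_2(q)$ and without non-trivial field automorphisms is $\psl_2(q)$, $\pgl_2(q)$ or $M(q)$. For $q=q_0^2$, the group $M(q)$ consists of the maps $x\mapsto(ax^\sigma+b)/(cx^\sigma+d)$, where $x^\sigma=x$ if $ad-bc$ is a non-zero square and $x^\sigma=x^{q_0}$ if it is a non-square. All its involutions lie in $\psl_2(q)$.

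The \emph{tori} of $\psl_2(q)$ are its cyclic subgroups of order $(q\pm1)/\gcd(2,q-1)$. Those of $\sz(q)$ are its cyclic subgroups of order $q-1$ or $q\pm\sqrt{2q}+1$. The known centralizers in these groups give the following.
\begin{itemize}
\item[(T)] Let $X$ be $\psl_2(q)$, $\pgl_2(q)$, $M(q)$ or $\sz(q)$, and let $1\neq x\in X$ be an $s$-element. Then $C_X(x)$ is an $s$-group, or all its elements of odd order lie in one torus of $\soc(X)$. If an odd prime $r$ divides the order of a torus, then $X$ has cyclic Sylow $r$-subgroups.
\end{itemize}

In $T=\psl_3(4)$ all non-trivial elements are primary. The centralizers of elements of order $2$ and $3$ have order $64$ and $9$. We have $\mathrm{Out}(T)\cong C_2\times S_3$, with center generated by the graph-field automorphism. The other subgroups of prime order are represented by a diagonal automorphism of order $3$, a field automorphism and a graph automorphism, whose centralizers in $T$ are $A_5$, $\psl_2(7)$ and $A_5$. In $T.2_1$ the outer involutions are conjugate, and elements of order $5$ or $7$ generate their own centralizers. An element of order $3$ has centralizer $C_3^2\times\gen{t}$ for an outer involution $t$.

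\paragraph{Modules in characteristic $2$} Each absolutely irreducible module for $\psl_2(2^n)$ or $\sz(q)$ is a tensor product of Galois twists of the natural module \cite{steinberg}. For a prime $\ell\geq7$, the non-trivial irreducible $2$-Brauer characters of $\psl_2(\ell)$ have degree $(\ell-1)/2$ or $\ell\pm1$. Their values on elements of order $3$ are at least $-1$ in the first case and at least $-2$ in the second \cite{burkhardt}. The irreducible $\mathbb{F}_2[\psl_2(7)]$-modules have dimensions $1,3,3,8$, and an element of order $3$ has fixed spaces of dimensions $1,1,1,2$ on them.

\section{Enhanced power graphs and enhanced-chordal groups}\label{s:graphs}

\begin{dfn}
A group $G$ is \emph{enhanced-chordal} if $\epow(G)$ is chordal. A \emph{hole} is an induced cycle on at least four vertices. A hole in $\epow(G)$ is \emph{primary} if its vertices are primary and consecutive vertices have coprime orders.
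\end{dfn}

Subgroups of enhanced-chordal groups are enhanced-chordal. When a hole is given, the \emph{neighbors} of a vertex always mean its two neighbors on the hole. They never lie in a common cyclic subgroup.

\begin{lem}\label{primary}
If $G$ is not enhanced-chordal, then $\epow(G)$ has a primary hole.
\end{lem}
\begin{proof}
Let $\Gamma$ be the subgraph induced on the primary elements, and suppose that $\Gamma$ is chordal. The chordal graphs are exactly the intersection graphs of subtrees of a tree \cite{gavril}, so represent $\Gamma$ by subtrees $\tau_x$. For $g\in G$, let $\tau_g$ be the intersection of the $\tau_x$ over the primary parts $x$ of $g$, and let $\tau_1$ be the whole tree. Now $\gen{g,h}$ is cyclic if and only if the primary parts of $g$ and $h$ together form a clique. Pairwise intersecting subtrees have a common vertex, so this holds if and only if $\tau_g\cap\tau_h\neq\emptyset$. Hence $\epow(G)$ is chordal, a contradiction.

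So $\Gamma$ has a hole. If two consecutive vertices were $r$-elements for the same prime $r$, then one of them, say $y$, would be a power of the other, $x$. Then $y$ would be adjacent to the second neighbor of $x$. Thus the hole is primary.
\end{proof}

The second part of the next lemma applies the subdivision argument of \cite[Section 3]{manna} to a primary hole, which yields the bound on the length.

\begin{lem}\label{transfer}
\begin{enumerate}
\item If $G$ is enhanced-chordal and $Z\leq Z(G)$, then $G/Z$ is enhanced-chordal.
\item If $G$ is not enhanced-chordal, then $\pow(G)$ has a hole on at least eight vertices, and hence an induced path on seven vertices.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Lift the vertices of a primary hole of $G/Z$ to primary elements. Consecutive lifts generate a cyclic group modulo $Z$, so they commute. They have coprime orders, so they are adjacent. Other pairs are non-adjacent because their images are. We obtain a hole in $\epow(G)$.

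(2) Let $x_1,\dots,x_n$ be a primary hole. Then $x_1,\,x_1x_2,\,x_2,\dots,x_n,\,x_nx_1$ is a cycle in $\pow(G)$. No two $x_i$ are adjacent in $\pow(G)$. A chord or a repeated vertex involving some $x_ix_{i+1}$ would put three vertices of the hole into one cyclic subgroup.
\end{proof}

\begin{thm}[Manna {\cite[Theorem 1.1]{manna}}]\label{simple}
The non-abelian simple enhanced-chordal groups are $\psl_2(q)$ for $q\geq4$, $\sz(q)$ for $q\geq8$, $\psl_3(4)$ and $A_7$.
\end{thm}

\section{Centralizers in enhanced-chordal groups}\label{s:cent}

The following lemma is a slight extension of \cite[Lemmas 2.5 and 2.8]{manna}, with the same proofs.

\begin{lem}\label{basic}
Let $G$ be enhanced-chordal.
\begin{enumerate}
\item If $R\leq G$ has two distinct cyclic subgroups of order $m$, then $C_G(R)$ has a cyclic normal Sylow $s$-subgroup for each prime $s\nmid m$. In particular, if $R$ is a non-cyclic $r$-group, then the $r'$-elements of $C_G(R)$ form a cyclic group.
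\item Let $X$ and $Y$ be commuting cyclic subgroups of coprime orders. Then $Y$ is the only conjugate of $Y$ centralized by $X$, or $X$ is the only conjugate of $X$ centralized by $Y$. In the first case $N_G(X)\leq N_G(Y)$, and in the second $N_G(Y)\leq N_G(X)$.
\end{enumerate}
\end{lem}
\begin{proof}
Generators of distinct cyclic subgroups of equal order are non-adjacent. So in (1), two cyclic $s$-subgroups of equal order in $C_G(R)$ would give a hole on four vertices.

For (2), choose a generator for each conjugate of $X$ and of $Y$. These elements induce a bipartite graph. If both alternatives fail, then every vertex has degree at least $2$, and a shortest cycle is a hole. Finally, $N_G(X)$ permutes the conjugates of $Y$ centralized by $X$, and symmetrically.
\end{proof}

\begin{lem}\label{component}
Let $G$ be enhanced-chordal with a component $L$. Then $L\trianglelefteq G$, the group $F=C_G(L)$ is cyclic, and $H$ is almost simple with socle $L/Z(L)$. This socle is one of the groups in Theorem \ref{simple}.
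\end{lem}
\begin{proof}
Given a prime $s$, choose a prime $r\neq s$ dividing $|L/Z(L)|$. As $L$ has no normal Sylow $r$-subgroup, it has two cyclic $r$-subgroups of equal order. By Lemma \ref{basic}(1), $C_G(L)$ has a cyclic normal Sylow $s$-subgroup. Since $s$ was arbitrary, $C_G(L)$ is cyclic.

Distinct components commute, so $L$ is the only one and is normal. As $F$ centralizes every component, $F=C_G(L)$. Thus $H$ embeds in $\aut(L)\leq\aut(L/Z(L))$. The last claim follows from Lemma \ref{transfer}(1).
\end{proof}

If $G$ is enhanced-chordal and $P\neq1$, then Lemma \ref{basic}(1) shows that $P$ is a $p$-group for a single prime $p$. We then put $W:=P/\Phi(P)$.

\begin{lem}\label{key}
Let $G$ be non-solvable and enhanced-chordal with $P\neq1$, and let $y\in G\setminus K$ be a $p'$-element.
\begin{enumerate}
\item $C_G(y)$ has a cyclic normal Sylow $p$-subgroup. In particular, $C_P(y)$ is cyclic, and $y$ has a fixed space of dimension at most $1$ on each $G$-invariant elementary abelian section of $P$.
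\item Let $x$ be a $p$-element with $[x,y]\in K$. If $x$ or $y$ centralizes $K$, then $x$ centralizes $\gen{y}K$.
\item $C_{H'}(\bar y)$ has a cyclic normal Sylow $p$-subgroup. If $\bar y\in H'$, then so does $C_H(\bar y)$.
\item $\mathcal{O}_p(H)=1$, and $H$ acts faithfully on $W$.
\item Suppose $\bar y\in Z(H)$, and put $N=N_G(\gen{y}K)$. Then $G=PN$ and $N\cap P=C_P(y)$. Moreover, $N^\infty$ centralizes $\gen{y}K$ and maps onto $H^\infty$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By Lemma \ref{basic}(1), the $p'$-elements of $C_G(P)$ form a cyclic normal subgroup of $G$, which must be $K$. So $y$ does not centralize $P$. Let $S$ be a Sylow $p$-subgroup of $C_G(y)$. By Theorem \ref{axb}, there is some $g\in C_P(S)$ with $[y,g]\neq1$. As $[y,g]\in P$, we have $\gen{y}^g\neq\gen{y}$, and $S$ centralizes both subgroups. Hence $S$ is cyclic by Lemma \ref{basic}(1). By Lemma \ref{basic}(2), it is the only conjugate of $S$ inside $C_G(y)$.

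(2) The element $x$ acts coprimely on $\gen{y}K$ and trivially on $\gen{y}K/K$. So it suffices to show that $x$ centralizes $K$ whenever $y$ does. Now $x$ centralizes some $y'\in yK$, and $K\leq C_G(y')$. By (1), $x$ lies in a normal $p$-subgroup of $C_G(y')$, which commutes with $K$.

(3) Since $F/K$ is a $p$-group, $C_{G/K}(yK)$ maps onto $C_H(\bar y)$. So each $p$-element of $C_H(\bar y)$ is the image of a $p$-element $x$ with $[x,y]\in K$. If $\bar x$ or $\bar y$ lies in $H'$, then $x\in C_G(y)$ by (2). Now apply (1).

(4) Let $X/F=\mathcal{O}_p(H)$. As $H'$ is not a $p$-group, we may take $y\in G'$. We have $X/K=[X/K,y]\,C_{X/K}(y)$. The first factor lies in $G'K/K$, so it acts trivially on $K$. The second does so by (2). Thus $K\leq Z(X)$, so $X$ is nilpotent and $X=F$. A $p'$-element acting trivially on $W$ centralizes $P$ and hence lies in $K$. So the kernel of $H$ on $W$ is a $p$-group and is trivial.

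(5) The group $Z=\gen{y}K$ is a Hall $p'$-subgroup of $PZ\trianglelefteq G$, so $G=PN$ by the Frattini argument. Also $[N\cap P,Z]\leq P\cap Z=1$. The perfect group $N^\infty$ centralizes $K$ and $Z/K$, so it centralizes $Z$ by the three subgroups lemma.
\end{proof}

\section{Non-solvable groups}\label{s:nonsolv}

In Sections \ref{s:cyc} and \ref{s:noncyc}, $G$ is a non-solvable enhanced-chordal group.

\subsection{The cyclic Fitting subgroup case}\label{s:cyc}

Assume $P=1$. Then $G^\infty$ centralizes $F=K$, so $F$ is not self-centralizing and $G$ has a component $L$. Hence Lemma \ref{component} applies. Put $T=\soc(H)=\bar L$.

\begin{lem}\label{outer}
Let $\bar x\in H\setminus T$ and $\bar y\in T$ commute and have distinct prime orders $r$ and $s$. Then $\gen{\bar y}\trianglelefteq C_T(\bar x)$ or $C_T(\bar y)\leq C_T(\bar x)$.
\end{lem}
\begin{proof}
Take $x$ to be an $r$-element. It acts coprimely on the Sylow $s$-subgroup of the abelian preimage of $\gen{\bar y}$ in $L$. So we may take $y$ to be an $s$-element of $C_L(x)$. We apply Lemma \ref{basic}(2) to $\gen{x}$ and $\gen{y}$.

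Suppose that $x$ centralizes no other conjugate of $\gen{y}$. Let $g\in L$ with $\bar g\in C_T(\bar x)$. Then $y^g$ centralizes $x^g$ and $K$, and $x\in x^gK$. So $y^g$ centralizes $x$, and $\gen{y}^g=\gen{y}$.

Suppose instead that $y$ centralizes no other conjugate of $\gen{x}$. Then $K\leq C_G(y)$ normalizes $\gen{x}$, so $[x,K_s]\leq\gen{x}\cap K_s=1$. Let $g\in L$ with $\bar g\in C_T(\bar y)$. Then $x^g$ centralizes $y^g$ and $K_s$, and $y\in y^gK_s$. Hence $\gen{x}^g=\gen{x}$, and $[\bar x,\bar g]\in\gen{\bar x}\cap T=1$.
\end{proof}

\begin{lem}\label{cycliccase}
$G$ is as in Part 1 or Part 2 of Theorem \ref{main1}.
\end{lem}
\begin{proof}
We exclude outer automorphisms $\bar x$ of prime order $r$ by giving an element $\bar y$ that violates Lemma \ref{outer}. In each case $\gen{\bar y}$ is not normal in $C_T(\bar x)$, so it remains to see that $C_T(\bar y)\not\leq C_T(\bar x)$.

\paragraph{Extensions of $\psl_2(q)$:} Since $\psl_2(4)\cong\psl_2(5)$, assume $q\geq5$. Let $\ell$ be the characteristic and let $\bar x$ be a field automorphism. Then $q=q_0^r$ and $\psl_2(q_0)\leq C_T(\bar x)\leq\pgl_2(q_0)$. We choose $\bar y$ in $\psl_2(q_0)$.

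If $r\neq\ell$, let $|\bar y|=\ell$. Then $|C_T(\bar y)|=q$ does not divide $|\pgl_2(q_0)|$. If $r=\ell$ is odd, let $|\bar y|=2$. Then $|C_T(\bar y)|\geq q_0^3-1>|\pgl_2(q_0)|$. If $r=\ell=2$, then $q_0\geq4$, and we let $|\bar y|=3$. Then $C_T(\bar y)$ is cyclic of order $q_0^2-1$, which is not an element order of $\pgl_2(q_0)$. So $H$ is $\psl_2(q)$, $\pgl_2(q)$ or $M(q)$.

\paragraph{Extensions of $\sz(q)$:} Here $r$ is odd and $C_T(\bar x)=\sz(q_0)$ with $q=q_0^r$. An involution $\bar y\in\sz(q_0)$ has $|C_T(\bar y)|=q^2$, which does not divide $|\sz(q_0)|$. So $H=T$.

\paragraph{Extensions of $A_7$:} The pair $\bar x=(12)$, $\bar y=(345)$ excludes $S_7$. So $H=T$, and $K$ is central. Let $V$ be the normal four-group of the alternating group on $\{4,5,6,7\}$. The preimage of $\gen{(123)}\times V$ is nilpotent with a non-cyclic Sylow $2$-subgroup. By Lemma \ref{basic}(1), its Sylow $3$-subgroup is cyclic. But $(123)$ lifts to an element of order $3$ in $L$, since the Sylow $3$-subgroups of $3.A_7$ have exponent $3$. Hence $K_3=1$.

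\paragraph{Extensions of $\psl_3(4)$:} For the diagonal automorphism take $|\bar y|=2$, and note that $64\nmid60$. For the field and graph automorphisms take $|\bar y|=3$, and note that $9$ divides neither $168$ nor $60$. So $H$ is $T$ or $T.2_1$.

In the second case, let $t$ be a $2$-element mapping to an outer involution. Then $\bar t$ centralizes a subgroup $C_3^2$ of $T$. By coprime action, $t$ centralizes a $3$-subgroup $R\leq L$ that maps onto it. Now $\gen{t}K\leq C_G(R)$, so the $3'$-elements of $\gen{t}K$ form a cyclic normal subgroup. The Sylow $3$-subgroup $K_3$ is also cyclic and normal, so $\gen{t}K$ is cyclic.
\end{proof}

\subsection{The non-cyclic Fitting subgroup case}\label{s:noncyc}

Assume $P\neq1$. By Lemma \ref{key}, we have $H\leq\gl(W)$ and $\mathcal{O}_p(H)=1$, and $\dim C_W(h)\leq1$ for every $p'$-element $h\neq1$ of $H$.

\begin{lem}\label{even}
If $p=2$, then $G$ is as in Part 3 or Part 4 of Theorem \ref{main1}. In Part 3, the chief factors inside $P$ are as stated there.
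\end{lem}
\begin{proof}
Suppose that $H$ contains $E\cong C_r\times C_r$ for an odd prime $r$. Then $W$ is the sum of the spaces $C_W(h)$ with $1\neq h\in E$. These are $E$-invariant of order at most $2$, so $E$ acts trivially, a contradiction. Thus all Sylow subgroups of odd order in $H$ are cyclic.

In particular, $\fit(H)$ is cyclic of odd order and is centralized by $H'$. By Lemma \ref{key}(3), $C_{H'}(h)$ is solvable for each $h\neq1$ of odd order. It follows that $\fit(H)=1$ and that $T=\soc(H)$ is simple. We go through the list in Theorem \ref{quoted}(4). The group $J_1$ contains $C_3\times D_{10}$, so Lemma \ref{key}(3) excludes it.

\paragraph{Case $T=\psl_2(\ell)$, $\ell\geq11$ prime:} Let $h\in T$ have order $3$. On a module with Brauer character $\varphi$, its fixed space has dimension $(\varphi(1)+2\varphi(h))/3$. For non-trivial irreducible $\varphi$ this exceeds $1$, unless $\ell=11$ and $\varphi(1)=5$, when it is at least $1$. So $\ell=11$, and a non-trivial $\mathbb{F}_2T$-composition factor of $W$ has dimension $5$. This is impossible, as $11\nmid|\gl_5(2)|$.

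\paragraph{Case $T=\psl_2(2^n)$ or $\sz(q)$:} A field automorphism of odd order centralizes $\psl_2(2)$ or $\sz(2)$, and neither has a normal Sylow $2$-subgroup. By Lemma \ref{key}(3), $H$ contains no such automorphism other than $1$. Suppose that $T=\psl_2(q_0^2)$ with $q_0>2$ and that $H$ contains the field automorphism $\alpha$ of order $2$. A non-trivial diagonal element of $\psl_2(q_0)$ is centralized by $\alpha$ and by the diagonal torus of $T$. As $\alpha$ acts non-trivially on this torus, we again contradict Lemma \ref{key}(3). Hence $H=T$ or $H\cong S_5$, and Lemma \ref{key}(1) gives Part 3.

Let $m=3$ for $\psl_2(2^n)$ and $m=5$ for $\sz(q)$. On each twist of the natural module, an element of order $m$ has as its eigenvalues the primitive $m$-th roots of unity, once each. On a tensor product of $k$ twists, its fixed space therefore has dimension $((m-1)^k+(-1)^k(m-1))/m$. This is at least $2$ if $k\geq2$. The claim on chief factors follows from Lemma \ref{key}(1) and Clifford's theorem.

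\paragraph{Case $T=\psl_2(7)$:} Let $y$ be a $3$-element with $1\neq\bar y\in T$. It has non-zero fixed vectors on every irreducible $\mathbb{F}_2T$-module. So $W$ is irreducible of dimension $3$, and $H=T=\spl_3(2)$.

It remains to show that $Q=P/P^4$ is abelian. The cyclic group $C_Q(y)$ has order at most $4$, so $G$ has at most two chief factors in $Q$. We may assume that $\Phi(Q)\neq1$. Then $\Phi(Q)$ is central in $Q$ and is an irreducible $H$-module of dimension $1$ or $3$. Squaring induces a non-zero $H$-equivariant quadratic map $\sigma\colon W\to\Phi(Q)$, whose polarization is the commutator map. Since $H$ is transitive on $W\setminus\{0\}$, the map $\sigma$ vanishes only at $0$. A quadratic form in three variables over $\mathbb{F}_2$ has a non-trivial zero, so $\dim\Phi(Q)=3$. The stabilizer of a vector $w\neq0$ fixes only $0$ and $w$ in $W$, and only $0$ in the dual module. Hence $\sigma$ is an isomorphism of modules. Its polarization vanishes, so $Q$ is abelian.
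\end{proof}

The bound on $\dim W$ from a four-group in the next proof is familiar from the study of complex representations of fixity one, see \cite{adu}.

\begin{lem}\label{dichotomy}
If $p$ is odd, then either $H^\infty$ has a unique involution, or $\dim W=3$ and $H^\infty$ is absolutely irreducible on $W$.
\end{lem}
\begin{proof}
Suppose first that $\dim W\geq4$. If $H$ contained a four-group, then $W$ would be the sum of three fixed spaces of dimension at most $1$. So the Sylow $2$-subgroups of the non-solvable group $H$ are generalized quaternion. Let $t\in H$ be an involution. If $t$ does not centralize $\fit(O(H))$, then it inverts some $a\neq1$ in this $p'$-group. The involutions $t$ and $ta$ each act as $-1$ on a subspace of codimension at most $1$. Then $\dim C_W(a)\geq\dim W-2\geq2$, a contradiction. So $t$ centralizes $\fit(O(H))$, and hence $O(H)$. By Theorem \ref{quoted}(1), $t$ is central in $H$. It is then the only involution of $H$, and it lies in $H^\infty$.

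Now let $\dim W\leq3$. As $\mathcal{O}_p(H)=1$, the group $H$ is faithful on the direct sum of the composition factors of $W$. If one of them has dimension $2$, then $H^\infty$ embeds in $\spl_2(p)$ and has a unique involution. Otherwise $W$ is irreducible of dimension $3$. Since $3$ is prime and $H^\infty$ is not abelian, Clifford's theorem shows that $H^\infty$ is absolutely irreducible.
\end{proof}

\begin{lem}\label{threedim}
If $p$ is odd, $\dim W=3$ and $H^\infty$ is absolutely irreducible on $W$, then $G$ is as in Part 4 of Theorem \ref{main1}.
\end{lem}
\begin{proof}
We first show that $H$ contains no non-trivial scalars. An involution of $H^\infty$ has eigenvalues $1,-1,-1$. Its negative fixes a plane, so $-1\notin H$. Suppose that $\bar c$ is a scalar of odd prime order, with $c$ primary. By Lemma \ref{key}(5), the image of $C_G(c)$ contains $H^\infty$. Choose a $2$-element $t\in C_G(c)$ mapping to an involution of $H^\infty$. Then $C_G(c)$ does not normalize $\gen{t}$. By Lemma \ref{basic}(2), $C_P(t)$ normalizes $\gen{c}$ and hence centralizes $c$. But $t$ fixes a line of $W$ and $c$ does not.

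So $C_H(H^\infty)=1$, which excludes $3.A_6$ from Theorem \ref{quoted}(3). In $\spl_3(p)$, an involution centralizes $\spl_2(p)$, contrary to Lemma \ref{key}(3). Hence $H$ is almost simple with socle $T\cong\psl_2(p)$, $A_5$ or $\psl_2(7)$, and $p\geq5$. If $T\not\cong\psl_2(p)$, then $p\nmid|T|$. The outer automorphism of $T$ interchanges the two irreducible characters of degree $3$, so in this case $H=T$. In all cases $H$ is one of the four groups in Part 4. It is generated by involutions, each of which has eigenvalues $1,-1,-1$, so $H\leq\spl_3(p)$.

Let $S$ be a Sylow $2$-subgroup of $G$. Then $S/K_2$ contains a four-group, which acts on $Q=P/P^p$. The fixed points of each of its involutions form a cyclic group, of order at most $p$. So $|Q|\leq p^3$, which means that $Q=W$. Thus $P$ is powerful.
\end{proof}

\begin{lem}\label{sl25}
If $p$ is odd and $H^\infty$ has a unique involution, then $G$ is as in Part 5 of Theorem \ref{main1}.
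\end{lem}
\begin{proof}
Let $c$ be a $2$-element mapping to that involution, so $\bar c\in Z(H)$. Put
\[
Z=\gen{c}K,\qquad N=N_G(Z),\qquad L=N^\infty,\qquad D=C_P(c).
\]
By Lemma \ref{key}, we have $G=PN$, the group $D=N\cap P$ is cyclic, $L$ centralizes $Z$, and $\bar L=H^\infty$. The perfect group $L\leq C_G(c)$ has a cyclic normal Sylow $p$-subgroup. This subgroup is central, hence a direct factor, hence trivial. An element $l\in L$ with $\bar l=\bar c$ lies in $N\cap PZ=D\times Z$, so it lies in $Z$. Thus $Z=\gen{l}K$ and $C_P(L)\leq D$.

We claim that
\begin{equation}\label{eq:odd}
C_P(y)\leq D\quad\text{for every $p'$-element $y\in C_G(c)\setminus K$ of odd order.}
\end{equation}
Apply Lemma \ref{basic}(2) to $\gen{c}$ and $\gen{y}$. In one case $C_P(y)$ normalizes $\gen{c}$, so it lies in $D$. In the other, $L$ normalizes $\gen{y}$ and hence the cyclic group $C_P(y)$. Being perfect, $L$ centralizes that group, so $C_P(y)\leq C_P(L)\leq D$.

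\paragraph{Condition (a):} By \eqref{eq:odd}, each element of prime order in the $p'$-group $H^\infty$ acts without fixed points on $[W,c]\neq0$. So $H^\infty\cong\spl_2(5)$ by Theorem \ref{quoted}(2). The kernel $L\cap K$ of $L\to H^\infty$ is central, and $\spl_2(5)$ has trivial Schur multiplier. Therefore $L\cong\spl_2(5)$ and $p\geq7$. Let $z$ be the involution of $L$. Then $Z=\gen{z}\times K$ and $N=C_G(z)$, and we may take $c=z$.

Now $L$ is a component of $N$. By Lemma \ref{component}, $B:=C_N(L)=\fit(N)$ is cyclic and $N/B$ is $A_5$ or $S_5$. By Lemma \ref{basic}(1), $N$ satisfies $(*)$. The Sylow $p$-subgroup of $N$ lies in $B$ and is normal in $N$, so $\mathcal{O}_p(H)=1$ gives $p\nmid|H|$. As $B$ contains $\gen{z}\times K$, the order of $K$ is odd.

\paragraph{Condition (b):} Let $y\in N\setminus K$ be a $p'$-element with $C_P(y)\not\leq D$. By \eqref{eq:odd}, its $2'$-part lies in $K$. So $\gen{y}$ contains an involution $t$, and $C_P(t)\not\leq D$. In particular $t\neq z$ and $t\notin B$. Then $\gen{\bar z,\bar t}$ is a four-group, so $\dim W\leq3$. Since $z\in L$ has determinant $1$ on $W$, the $N$-module $[W,z]$ has dimension $2$. The two classes of elements of order $5$ in $L$ have different traces on it, so $N$ does not fuse them. Hence $N=LB$, and $B$ is central in $N$.

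Let $b\in B$ be a $p'$-element of odd order. It centralizes all $L$-conjugates of $t$, so Lemma \ref{basic}(2) gives $C_P(t)\leq C_P(b)$. By \eqref{eq:odd}, $b\in K$. So $B/DK$ is a cyclic $2$-group and $H\cong\spl_2(5)\circ C_{2^k}$. Here $k\geq2$, because $H$ contains a four-group. The square of every $2$-element of $N$ lies in $B$, so the $2$-part of $y$ is $t$. Thus $\bar y=\bar t$ is a non-central involution, and $C_P(y)$ is cyclic by Lemma \ref{key}(1).
\end{proof}

\subsection{The converse statement}

We no longer assume that $G$ is enhanced-chordal. We keep the notation $W=P/\Phi(P)$.

\begin{lem}\label{powerful}
Let $G$ be as in Part 4 of Theorem \ref{main1}, and let $y\in G\setminus K$ be a $p'$-element. Then $|P|=p^{3k}$ for some $k$, and the following hold:
\begin{enumerate}
\item $C_P(y)$ is the only Sylow $p$-subgroup of $C_G(y)$. It is trivial if $H\cong\psl_2(7)$ and $|\bar y|=7$, and cyclic of order $p^k$ otherwise.
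\item If $w\in C_G(y)$ is a $p'$-element and $\gen{\bar y,\bar w}$ is cyclic, then $w$ centralizes $C_P(y)$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $W$ is irreducible, the $p$-th power map induces $G$-isomorphisms between successive non-trivial factors of the Frattini series of $P$. If there are $k$ such factors, then $|P|=p^{3k}$ and each element of $P\setminus\Phi(P)$ has order $p^k$.

(1) Either $p\nmid|H|$, or $\soc(H)\cong\psl_2(p)$, or $p=2$ and $H\cong\psl_2(7)$. In each case $C_H(\bar y)$ is a $p'$-group, which gives the first claim. An element of order $7\neq p$ in $\psl_2(7)$ is conjugate to its square, so it has no eigenvalue $1$ on $W$. In all other cases $\bar y$ is conjugate to its inverse, so its eigenvalues are $1,\lambda,\lambda^{-1}$ with $\lambda\neq1$. Then $C_P(y)$ has order $p^k$ and is not contained in $\Phi(P)$, so it is cyclic.

(2) We may assume $C_P(y)\neq1$. Choose $g\in\gen{y,w}$ such that $\bar g$ generates $\gen{\bar y,\bar w}$. Then $y,w\in\gen{g}K$, so $C_P(g)\leq C_P(y)\cap C_P(w)$. By (1), $C_P(g)$ and $C_P(y)$ have the same order.
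\end{proof}

\begin{lem}\label{conv134}
If $G$ satisfies $(*)$ and Part 1, 3 or 4 of Theorem \ref{main1}, then $G$ is enhanced-chordal.
\end{lem}
\begin{proof}
Suppose not, and fix a primary hole by Lemma \ref{primary}. Every vertex has a neighbor outside the cyclic group $K$.

\paragraph{Step 1: if $P\neq1$, then no vertex is a $p$-element.} Let $x$ be such a vertex, let $y\notin K$ be a neighbor of $x$, and let $w$ be the other neighbor of $y$. Then $x$ lies in the cyclic normal Sylow $p$-subgroup $S$ of $C_G(y)$. If $w$ is a $p$-element, then $w\in S$. Otherwise $w$ centralizes $S$. For $p=2$ this holds because $\aut(S)$ is a $2$-group, and for odd $p$ it is Lemma \ref{powerful}(2). In every case $w$ is adjacent to $x$, a contradiction.

\paragraph{Step 2: an abelian subgroup at each vertex.} Let $v\notin K$ be a vertex, of $s$-power order. By Step 1, $\bar v\neq1$. If $C_H(\bar v)$ were an $s$-group, then both neighbors of $v$ would lie in $K$. So $H\not\cong\psl_3(4)$, and by (T) the elements of odd order in $C_H(\bar v)$ lie in one torus.

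Let $U(v)$ be generated by $C_F(v)$ and the elements of odd order in $C_G(v)$. Then $U(v)/C_F(v)$ is cyclic of odd order. The group $U(v)$ centralizes $K$, as its image lies in $H'$. It also centralizes the cyclic group $C_P(v)$. This is clear for $p=2$. For odd $p$ it follows from Lemma \ref{powerful}(2), since $\bar v$ and the image of $U(v)$ generate a cyclic $p'$-group. Hence $C_F(v)$ is central in $U(v)$, and $U(v)$ is abelian. If $v$ has odd order, then $K\leq U(v)$.

Call a vertex $u\notin K$ \emph{critical} if it is an $r$-element for an odd prime $r$ and $U(u)$ has a non-cyclic Sylow $r$-subgroup.

\paragraph{Step 3: there is a critical vertex.} Suppose that both neighbors of a vertex $v\notin K$ lie in $U(v)$. They commute and are non-adjacent, so they generate a non-cyclic abelian $r$-group for some prime $r$. One of them lies outside $K$, and hence outside $F$. So $r$ is odd and that neighbor is critical.

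This applies to every vertex $v\notin K$ of even order. If there is no such vertex, then it applies to every vertex outside $K$.

\paragraph{Step 4: there is no critical vertex.} Let $u$ be a critical $r$-element, and let $R$ be the Sylow $r$-subgroup of $U(u)$. Then $R$ consists of all $r$-elements of $C_G(u)$. It has rank $2$, and $r$ divides both $|K|$ and $|H|$. A Sylow $r$-subgroup of $G$ centralizes $K_r$ and is cyclic modulo $K_r$ by (T), so it is abelian. It follows that $R$ is a Sylow $r$-subgroup of $G$.

Let $v$ be a neighbor of $u$. If $v\in U(u)$, then $v$ centralizes $R$. Otherwise $v$ is a $2$-element outside $K$. By Step 3, its two neighbors generate a non-cyclic abelian $r$-group containing $u$. This group lies in $R$ and contains $\Omega_1(R)$. So $v$ normalizes $R$ and centralizes $\Omega_1(R)$, and again $v$ centralizes $R$. By $(*)$, the two neighbors of $u$ are adjacent, a contradiction.
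\end{proof}

\begin{lem}\label{conv25}
If $G$ is as in Part 2 or Part 5 of Theorem \ref{main1}, then $G$ is enhanced-chordal.
\end{lem}
\begin{proof}
Again suppose that there is a primary hole.

\paragraph{Part 2:} In both cases $K$ is central, and $6$ is the only element order of $H$ that is not a prime power. Some two consecutive vertices lie outside $K$. So the hole has vertices $x$ and $y$ with $|\bar x|=2$ and $|\bar y|=3$ that commute. If $H\cong A_7$, then $\gen{\bar y}$ contains all elements of odd order in $C_H(\bar x)$. Both neighbors of $x$ then lie in the cyclic group $\gen{y}K$. If $H\cong\psl_3(4).2_1$, then $\bar x$ is an outer involution and $\gen{\bar x}$ contains all $3'$-elements of $C_H(\bar y)$. Both neighbors of $y$ then lie in the cyclic group $\gen{x}K$. Either way we have a contradiction.

\paragraph{Part 5:} As $z\in G'$, we have $K\leq N$. The group $N\cap F=C_P(z)\times K$ lies in $\fit(N)$, so it is cyclic. All $p$-elements of $G$ lie in $P$, and every $p'$-element is conjugate into a Hall $p'$-subgroup of $N$.

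Let $y\in N\setminus F$ be a vertex. If the exception in (b) applied to $y$, then $C_H(\bar y)$ would be a $2$-group, and both neighbors would lie in the cyclic group $C_P(y)\times K$. So $C_P(y)\leq C_P(z)$. For a Hall $p'$-subgroup $J$ of $N$ containing $y$, we have $G=P\rtimes J$ and $C_G(y)=C_P(y)C_J(y)\leq N$. Hence both neighbors of $y$ lie in $N$.

The hole is not contained in $F$, since it would then have a vertex in $P$ with both neighbors in $K$. After conjugating, we find a vertex in $N\setminus F$. Walk from it in both directions until $F$ is reached, if it is reached at all. All vertices passed lie in $N$. Any two end vertices lie in the cyclic group $N\cap F$, so they are equal or consecutive. Thus the whole hole lies in $N$. But $N$ is enhanced-chordal by Lemma \ref{conv134}.
\end{proof}

\section{Groups with chordal power graph}\label{s:power}

The obstructions in the next lemma, and the alternation of arcs along a hole, go back to \cite{def} and \cite[Section 3]{bk2}. The point is that there are no further obstructions once $\epow(G)$ is chordal.

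\begin{lem}\label{criterion}
For any group $G$, the graph $\pow(G)$ is chordal if and only if $G$ is enhanced-chordal and satisfies $(\dagger)$.
\end{lem}
\begin{proof}
Condition $(\dagger)$ is equivalent to the following: no element order is divisible by three primes, and the cyclic subgroups containing an element of order $rs$, for primes $r\neq s$, form a chain.

Let $\pow(G)$ be chordal. Then $G$ is enhanced-chordal by Lemma \ref{transfer}(2). An element whose order is divisible by distinct primes $r,s,t$ would give a hole with vertices of orders $r,rs,s,st,t,tr$. If $g$ had order $rs$ and lay in incomparable subgroups $\gen{a}$ and $\gen{b}$, then $g^r,a,g^s,b$ would be a hole. So $(\dagger)$ holds.

Conversely, assume both conditions and consider a hole in $\pow(G)$. Being a power is a transitive relation, so the hole has the form $a_1,b_1,\dots,a_n,b_n$ with $n\geq2$ and $a_i,a_{i+1}\in\gen{b_i}$. Each $a_i$ lies in two incomparable cyclic subgroups, so it is primary by $(\dagger)$. No $a_i$ is a power of another, so two of them that are adjacent in $\epow(G)$ have coprime orders. If $n=2$, then $a_1a_2$ lies in both $\gen{b_1}$ and $\gen{b_2}$, contrary to $(\dagger)$. If $n\geq3$, then the $a_i$ form a cycle in the chordal graph $\epow(G)$, so three of them form a triangle. The order of their product is divisible by three primes, again contrary to $(\dagger)$.
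\end{proof}

\begin{lem}\label{ktrivial}
Let $G$ be as in Theorem \ref{main1}, with $\pow(G)$ chordal. If $K\neq1$, then $|K|$ is a prime power and $P=1$. In Part 5, $\fit(N)$ is a $2$-group.
\end{lem}
\begin{proof}
A cyclic normal subgroup of a non-solvable group $X\leq G$ is centralized by $X^\infty$, whose order has at least three prime divisors. By $(\dagger)$, the subgroup has prime power order. This applies to $K$, and in Part 5 to $\fit(N)$, which contains $z$. In Part 5 we have $z\notin K$, since otherwise $N=G$ and $F$ would be cyclic. As $K$ lies in the cyclic $2$-group $\fit(N)$, we get $K=1$.

Now let $K$ be a non-trivial $r$-group in Part 3 or Part 4. If $p$ is odd, then $p\geq5$. Choose $s\in\{2,3\}\setminus\{r\}$ and an $s$-element $y$ with $1\neq\bar y\in H'$. It centralizes $K$, and $C_P(y)\neq1$ by Lemma \ref{powerful}. So $G$ has an element of order $prs$, a contradiction.

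If $p=2$, let $S$ be a Sylow $2$-subgroup of the preimage of $\soc(H)$. It centralizes $K$, so by $(\dagger)$ the cyclic subgroups of $S$ containing a given involution form a chain. Also $S$ is non-abelian, as it acts non-trivially on $W$. Let $j\in Z(S)$ be an involution. If $g\in S$ has order at least $4$, then $g^2=(gj)^2$ forces $\gen{g}=\gen{gj}$, so $j\in\gen{g}$. Hence all such $g$ lie in one cyclic subgroup. The elements outside it are involutions, so $S$ is dihedral. Then $P\leq S$ is generated by two elements and $H\leq\gl_2(2)$, a contradiction.
\end{proof}

\begin{lem}\label{list}
A group $G$ from Theorem \ref{main1} with $K=1$ satisfies $(\dagger)$ if and only if it is listed in Theorem \ref{main2}.
\end{lem}
\begin{proof}
Let $g$ denote an element whose order is a product of two distinct primes.

\paragraph{The case $P=1$:} In $\psl_2(q)$, $\pgl_2(q)$ and $\sz(q)$, the centralizer of $g$ is cyclic, so only admissibility is at issue. In $A_7$, $M_{10}$, $\psl_3(4)$ and $\psl_3(4).2_1$, each element order is a prime power or $6$, so $(\dagger)$ holds.

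Let $G=M(q_0^2)$ with $q_0\geq5$, and choose $\epsilon=\pm1$ with $q_0\equiv\epsilon\pmod4$. Take a field element $\lambda$ of odd prime order dividing $q_0+\epsilon$, and let $y$ be the map $x\mapsto\lambda x$. There are at least four non-squares $a$ of $2$-power order. For each of them, the map $x\mapsto ax^{-\epsilon q_0}$ lies in $G$ and commutes with $y$. Its square is $t\colon x\mapsto-x$, because $a^{1-\epsilon q_0}=-1$. So $ty$ lies in two cyclic subgroups of order $4|y|$, and $(\dagger)$ fails.

\paragraph{The case $p=2$:} Let $y\neq1$ have odd order. The cyclic normal Sylow $2$-subgroup of $C_G(y)$ is central. The quotient by it embeds in the cyclic group $C_{\soc(H)}(\bar y)$. So $C_G(y)$ is cyclic, and again only admissibility is at issue. In Part 4, $|C_G(y)|$ is $7$ or $3\cdot2^k$, which is admissible.

\paragraph{Part 4 with $p$ odd:} Let $y$ be a power of $g$ of prime order different from $p$. Then $\bar y$ lies in a unique maximal cyclic subgroup $A$ of $H$, and $p\nmid|A|$. By Lemma \ref{powerful}, the preimage of $A$ in $C_G(y)$ is cyclic. Its order is $p^k|A|$, or $7$ in the exceptional case of that lemma. It contains every cyclic subgroup through $y$. So $(\dagger)$ says that each such $|A|$ is a prime power, and a prime if $k>1$.

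For $A_5$ this always holds. For $\psl_2(7)$ it means $k=1$. For $\pgl_2(p)$ it fails, since $p-1$ and $p+1$ are not both powers of $2$. For $\psl_2(p)$ with $p\geq11$, the consecutive integers $(p\pm1)/2$ must be a power of $2$ and a power of $3$. They are then $8$ and $9$, so $p=17$ and $k=1$.

\paragraph{Part 5:} By Lemmas \ref{conv25}, \ref{criterion} and \ref{ktrivial}, it is necessary that $\fit(N)$ is a $2$-group. Assume this. Then $C_P(z)=1$ and $N\cong H$, so $g$ has order $2p$, $6$ or $10$.

In the first case, $t=g^p$ is conjugate to one of the exceptional involutions in (b). Here $C_H(\bar t)$ is a $2$-group in which $\bar t$ is not a square. So every cyclic subgroup through $t$ lies in $\gen{t}\times C_P(t)$, which is cyclic of admissible order.

Otherwise we may assume that $y=g^2$ lies in $N$. Then $C_G(y)=C_N(y)=\gen{y}\times S$, where the $2$-group $S$ contains $\fit(N)$ with index at most $2$. If $N/\fit(N)\cong A_5$, then $S=\fit(N)$. If not, then $N$ acts fixed-point-freely on $P$ and has generalized quaternion Sylow $2$-subgroups. As $\fit(N)$ centralizes a subgroup $Q_8$ of $N^\infty$, it has order $2$, and $|S|\leq4$. In both cases $S$ is cyclic, so $C_G(y)$ is cyclic of admissible order.
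\end{proof}

\section{Proofs of the main theorems}\label{s:proofs}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $G$ be non-solvable and enhanced-chordal. Lemma \ref{basic}(1) gives $(*)$ and shows that $P$ has prime power order. If $P=1$, then Lemma \ref{cycliccase} gives Part 1 or 2. If $P$ is a non-trivial $2$-group, then Lemma \ref{even} gives Part 3 or 4, together with the statement on chief factors. If $P\neq1$ has odd order, then Lemmas \ref{dichotomy}, \ref{threedim} and \ref{sl25} give Part 4 or 5. The converse is proved in Lemmas \ref{conv134} and \ref{conv25}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The equivalence follows from Theorem \ref{main1} and Lemma \ref{criterion}. The statement for $K\neq1$ is Lemma \ref{ktrivial}, and the list for $K=1$ is Lemma \ref{list}.
\end{proof}

\paragraph{The cograph case} We indicate how the groups of \cite[Theorem 1.1]{bk1} arise from ours. Let $G$ be non-solvable with $\pow(G)$ a cograph. Theorem \ref{main1} applies by Lemma \ref{transfer}(2). As in \cite[Section 4]{bk1}, for each $r$-element $x\neq1$ the $r'$-elements of $C_G(x)$ form a cyclic group. Indeed, two primary $r'$-elements $y,w\in C_G(x)$ that are non-adjacent in $\epow(G)$ would give the induced path $y,xy,x,xw$.

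This forces $K=1$ and rules out Parts 2 and 5. It also rules out $M(q)$ for $q>9$, by the proof of Lemma \ref{list}. In the proof of Lemma \ref{key}(1) it forces $S=1$, which removes Part 4 and the case $H\cong S_5$ of Part 3. There remain $\psl_2(q)$, $\pgl_2(q)$, $\sz(q)$, $M_{10}$, $\psl_3(4)$, and the extensions of $2$-groups by $\psl_2(2^n)$ or $\sz(q)$ in which elements of odd order act fixed-point-freely. The restrictions on $q$ and the structure of $P$ then follow as in \cite[Section 6]{bk1}.

\end{document}
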